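\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hf}{H_{\mathrm{fin}}}
\DeclareMathOperator{\ord}{ord}

\title{Conics on cubic surfaces by projection from one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's uniform bounds for the rational and integral points of bounded height on the conic components of auxiliary intersections of non-ruled cubic surfaces over a number field. All conics of a residual pencil are projected from a single point of bounded height. The resulting ternary quadratic forms trace out a cubic curve, so one estimate for plane curves counts both the conics and the points on each of them. No Chow forms, Hilbert schemes or Arakelov theory are used. The version of the global determinant method that we need is proved from classical facts. In the projective bound, an arbitrarily small power of the height bound is replaced by a logarithm.
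\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article gives an elementary proof of the two main theorems of Liu \cite{Liu26}. They bound, uniformly in a cubic surface, the number of rational and integral points lying on the conics produced by the determinant method.

Heights are normalized as follows. Let $K$ be a number field of degree $n$. At a finite place $v$ with $q_v$ residue classes, put $|x|_v=q_v^{-\ord_v x}$. At an infinite place given by an embedding $\sigma$, put $|x|_v=|\sigma x|$ if $\sigma$ is real and $|x|_v=|\sigma x|^2$ otherwise. For a nonzero vector $\xi=(x_0,\ldots,x_m)$ over $K$, let
\[
 \|\xi\|_v=\max_i|x_i|_v,\qquad H_K(\xi)=\prod_v\|\xi\|_v .
\]
For a form, these symbols refer to its vector of coefficients. Given a variety $X\subset\PP^m_K$ and a real number $B\geqslant2$, we put
\[
 S(X;B)=\{\xi\in X(K)\mid H_K(\xi)\leqslant B\}.
\]
The coordinates are $T_0,\ldots,T_m$, and $H_\infty=V(T_0)$ is the hyperplane at infinity. We denote by $s(X;B)$ the set of points $[1:x_1:\cdots:x_m]$ of $X$ with $x_i\in\OO_K$ and $\sum_i|\sigma x_i|^2\leqslant B^{2/n}$ for all $\sigma:K\hookrightarrow\mathbb C$. It is a subset of $S(X;B)$.

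\subsection{History of the problem}
The determinant method places the points of bounded height of a surface on its intersection with an auxiliary surface. The number of conics in this intersection can grow with $B$, and one wants to do better than multiplying it by the worst bound for one conic.

\subsubsection{}
The method is due to Bombieri--Pila \cite{BP89} and Heath-Brown \cite{HB02}. Ellenberg and Venkatesh \cite{EV05} found a saving in the height of the defining equation. Salberger \cite{Sal23} used many primes at once to obtain a single auxiliary hypersurface, and Walsh \cite{Wal15} combined these two ideas. Affine and number field versions are in \cite{CCDN20,PS22,Liu22}.

\subsubsection{}
Over $\mathbb Q$, Salberger \cite[\S5]{Sal23} ordered the conics on a surface by their heights on a Hilbert scheme. He showed that few conics have small height and that a conic of large height has few points. We follow this strategy. Integral points on collections of conics were studied by Browning, Heath-Brown and Salberger \cite[Proposition 1]{BHS06}, who separated the conics tangent to $H_\infty$ from the others.

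\subsubsection{}
Liu \cite{Liu26} treated cubic surfaces over every number field and lowered the affine exponent from $2/3$ to $1/\sqrt3$. His proof uses Cayley forms, a lower bound for the arithmetic Hilbert--Samuel function, and the Deligne pairing. Huang and Liu \cite[\S\S3--4]{HL26} have since derived the projective estimate from Chow forms and the determinant method, without Arakelov theory. Theirs is the shortest earlier proof that we know.

\subsection{Bounds for conic contributions}
A surface is \emph{non-ruled} if the lines that it contains over $\overline K$ do not sweep it out. By a \emph{conic} we mean a smooth conic defined over $K$. A smooth conic not defined over $K$ has at most four $K$-points, so admitting such conics would change none of the bounds below.

\subsubsection{}
The first result concerns rational points.

\begin{theo}[Projective conic contribution]\label{main projective}
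Let $X\subset\PP^3_K$ be a non-ruled, geometrically integral cubic surface, and let $B\geqslant2$.
\begin{enumerate}
\item[(a)] Any $N\geqslant1$ distinct conics $C_1,\ldots,C_N$ on $X$ satisfy
\[
 \sum_{j=1}^N\#S(C_j;B)\ll_K N\log B+BN^{5/8}\log(2N).
\]
\item[(b)] Some surface of degree $\ll_K B^{\sqrt3/2}$ contains $S(X;B)$ but not $X$. The conic components of its intersection with $X$ carry
\[
 \ll_K B^{1+5\sqrt3/16}\log B
\]
points of $S(X;B)$.
\end{enumerate}
\end{theo}

\subsubsection{}
The second result concerns integral points.

\begin{theo}[Affine conic contribution]\label{main affine}
Assume in addition that $X\cap H_\infty$ is geometrically integral, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] Any $N$ distinct conics $C_1,\ldots,C_N$ on $X$ satisfy
\[
 \sum_{j=1}^N\#s(C_j;B)\ll_{K,\epsilon}NB^\epsilon+B^{1/2}\log B.
\]
\item[(b)] Some surface of degree $\ll_K B^{1/\sqrt3}\log B$ contains $s(X;B)$ but not $X$. The conic components of its intersection with $X$ carry
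\[
 \ll_{K,\epsilon}B^{1/\sqrt3+\epsilon}
\]
points of $s(X;B)$.
\end{enumerate}
\end{theo}

The statements (b) imply Theorems 1.1 and 1.2 of \cite{Liu26}, where both degrees and both point counts carry an arbitrarily small extra power of $B$. That paper also gives numerical formulas for its implied constants. Ours are effective, but we do not compute them.

\subsection{The role of the projection}
The saving of Ellenberg and Venkatesh applies to a curve in $\PP^2$, whereas the conics on $X$ lie in moving planes of $\PP^3$.

\subsubsection{}
The earlier proofs give each conic an intrinsic height, and must then show that this height controls its points. For this, \cite{Liu26} rebuilds the determinant method in a moving linear subspace. In \cite[Lemma 4.1]{HL26}, each conic is shown to have a projection whose equation retains almost all of its Chow height. That requires a family of centres on a twisted cubic, a resultant identity, and interpolation at every place.

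\subsubsection{}
We use no intrinsic height, so this step disappears. We project a whole pencil of conics from one point and count the projected equations themselves. In coordinates, a plane of the pencil is $T_3=\ell'+t\ell$. Substituting it into the equation $F$ of $X$ gives
\[
 F(T_0,T_1,T_2,\ell'+t\ell)=\ell\cdot Q_t(T_0,T_1,T_2),
\]
where $Q_t$ is a quadratic form depending cubically on $t$. Up to logarithms, the conic $V(Q_t)$ has $O(1+B/H_K(Q_t)^{1/4})$ points of height at most $B$. For a suitable centre, the forms $Q_t$ describe a cubic curve, so only $O(Z^{2/3})$ of them have height at most $Z$. Both facts are cases of one estimate for plane curves, and together they give the exponent $5/8$.

\subsubsection{}
In the affine case we keep the plan of \cite[\S8]{Liu26}. Its main geometric step is that boundedly many conics are tangent to $H_\infty$. We read this off a binary quartic discriminant, again without Cayley forms.

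\subsection{Organization of the article}
Sections \ref{sec determinants} and \ref{sec coverings} prove the covering theorem for hypersurfaces. This theorem is known, and we include a proof so that the article rests only on classical facts. A reader who grants it can start at Section \ref{sec rational}, which proves Theorem \ref{main projective}. Section \ref{sec integral} proves Theorem \ref{main affine}.

\section{Construction of determinants}\label{sec determinants}
In this section and the next, $X=V(F)\subset\PP^{d+1}_K$ is a geometrically integral hypersurface of dimension $d\geqslant1$ and degree $\delta\geqslant2$. Implied constants depend only on $K$, $d$ and $\delta$. The argument follows Salberger \cite{Sal23} and Walsh \cite{Wal15}.

\subsection{Some preliminaries}
\subsubsection{}\label{classical}
Besides B\'ezout's theorem, we use four classical results.
\begin{enumerate}
\item[(i)] (Chebyshev, Mertens; see \cite{Ros99}.) For $x\geqslant1$,
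\[
 \sum_{q_v\leqslant x}\log q_v\ll x,\qquad
 \sum_{q_v\leqslant x}\frac{\log q_v}{q_v}=\log x+O(1).
\]
\item[(ii)] (Lang--Weil \cite[Theorem 1 and Lemma 1]{LW54}.) A geometrically integral hypersurface of degree $\delta$ in $\PP^{d+1}_{\mathbb F_q}$ has $q^d+O(q^{d-1/2})$ rational points, of which $O(q^{d-1})$ are singular.
\item[(iii)] (Noether; see \cite[Chap.~V, Theorem 2A]{Sch76}.) There is a finite list of forms $\Phi$ over $\mathbb Z$, depending on $d$ and $\delta$, with the following property. A form of degree $\delta$ in $d+2$ variables over any field is absolutely irreducible if and only if some $\Phi$ is nonzero at its coefficients.
\item[(iv)] (Gelfond; see \cite[Lemma 1.6.11]{BG06}.) For boundedly many complex polynomials $P_i$ of bounded degree in boundedly many variables, the maximum norm of the coefficients satisfies $\|\prod P_i\|\gg\prod\|P_i\|$.
\end{enumerate}

\subsubsection{}\label{shear}
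In characteristic zero, a nonzero polynomial of degree at most $e$ in $m$ variables is nonzero somewhere on the grid $\{0,\ldots,e\}^m$. We use this to choose points with bounded integer coordinates.

Let $a=(a_0,\ldots,a_d,1)$ be such a point. The \emph{shear at $a$} is the substitution $T_i\mapsto T_i+a_iT_{d+1}$ for $i\leqslant d$. In the new coordinates $a$ becomes $[0:\cdots:0:1]$, and the coefficient of $T_{d+1}^\delta$ in $F$ becomes $F(a)$. A shear and its inverse have bounded integer matrices. They therefore preserve $\|\cdot\|_v$ at finite places, and change heights of points and of $F$ by bounded factors. If $a_0=0$, the points of $s(X;B)$ remain integral, with $B$ replaced by $O(B)$.

\subsubsection{}
The following standard observation, as in \cite[Theorem 4]{HB02}, bounds the equation in terms of the points.

\begin{lemm}\label{cramer}
Let $S\subset S(X;B)$, and suppose that every form of degree $\delta$ vanishing on $S$ is proportional to $F$. Then $H_K(F)\leqslant B^{O(1)}$. If moreover $S\subset s(X;B)$, then $F$ is proportional to a form whose coefficients lie in $\OO_K$ and have all their conjugates bounded by $B^{O(1)}$.
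\end{lemm}
\begin{proof}
Evaluate the monomials of degree $\delta$ at the points of $S$, one row for each point. The kernel of this matrix is spanned by the coefficient vector of $F$. This vector is thus proportional to the vector of signed maximal minors of a maximal set of independent rows. Expanding the minors gives both assertions.
\end{proof}

\subsection{Divisibility at one place}
Let $v$ be a finite place, with valuation ring $\OO_v\subset K$, uniformizer $\pi$ and residue field $\mathbb F_v$. Scale $F$ to have $\|F\|_v=1$, and let $X_v$ be the hypersurface defined by its reduction. Put $\nu_v=\sum_{P\in X_v(\mathbb F_v)}\mu_P$, where $\mu_P$ is the multiplicity of $X_v$ at $P$. The next estimate is Salberger's (\cite[Main Lemma 2.5]{Sal07}, \cite[\S1]{Sal23}). We prove it by bounding each elementary divisor.

\begin{lemm}\label{local}
Let $\xi_1,\ldots,\xi_r\in K^{d+2}$ be zeros of $F$ with $\|\xi_i\|_v=1$. Let $G_1,\ldots,G_r$ be forms of the same degree over $\OO_v$. Then
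\[
 \ord_v\det\big(G_j(\xi_i)\big)\geqslant
 \frac{dr}{d+1}\left(\frac{d!\,r}{\nu_v}\right)^{1/d}-dr .
\]
\end{lemm}
\begin{proof}
We may assume that the determinant is nonzero. Multiplying the $\xi_i$ by units, we may also assume that the first unit coordinate of each is $1$.

Fix $k\geqslant1$. The points $\xi_i$ with a given reduction $P$ lie in a common affine chart. Take coordinates $y=(y_1,\ldots,y_{d+1})$ centred at one of them, and let $f(y)$ be the dehomogenization of $F$. Evaluation at these points modulo $\pi^k$ factors through $\OO_v[y]/(f,(y)^k)$. By Nakayama's lemma, the number of generators needed for this $\OO_v$-module is $\dim\mathbb F_v[y]/(\bar f,(y)^k)$. Since $\bar f$ vanishes to order $\mu_P$, this dimension equals the number of monomials with degree in $[k-\mu_P,k)$. That number is at most $\mu_P\binom{k+d-1}{d}$.

Summing over $P$, we see that the columns of the matrix lie, modulo $\pi^k$, in a submodule of $(\OO_v/\pi^k)^r$ with at most $\nu_v(k+d-1)^d/d!$ generators. As $\OO_v$ is a principal ideal domain, their span needs no more generators than that.

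Let $\pi^{b_1},\ldots,\pi^{b_r}$ be the elementary divisors of the matrix, with $b_1\leqslant\cdots\leqslant b_r$. The span of the columns modulo $\pi^k$ needs exactly $\#\{i\mid b_i<k\}$ generators. Taking $k=b_j+1$ gives
\[
 j\leqslant\nu_v\frac{(b_j+d)^d}{d!},\qquad\text{that is,}\qquad
 b_j\geqslant\left(\frac{d!\,j}{\nu_v}\right)^{1/d}-d .
\]
Now sum over $j$, using $\sum_{j\leqslant r}j^{1/d}\geqslant\frac d{d+1}r^{1+1/d}$.
\end{proof}

\subsection{The global inequality}
Suppose now that the coefficient of $T_{d+1}^\delta$ in $F$ is $1$. Put
\[
 \Hf(F)=\prod_{v\nmid\infty}\|F\|_v,\qquad \lambda=1+\log H_K(F),
\]
so that $1\leqslant\Hf(F)\leqslant H_K(F)$. We treat rational and integral points together by letting $(S,\theta)$ be either $(S(X;B),1)$ or $(s(X;B),\frac d{d+1})$.

\begin{prop}\label{global}
Let $D\geqslant\max\{\delta,\lambda,\log B\}$ be an integer. If every form of degree $D$ vanishing on $S$ is divisible by $F$, then
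\[
 \frac{d\,\delta^{1/d}}{d+1}\log\frac D\lambda+\frac{\log\Hf(F)}{(d+1)\delta}
 \leqslant\theta\log B+O(1).
\]
\end{prop}
\begin{proof}
Let $M_1,\ldots,M_r$ be the monomials of degree $D$ not divisible by $T_{d+1}^\delta$, and let $M'_1,\ldots,M'_{r'}$ be all the monomials of degree $D-\delta$. Then
\begin{equation}\label{ranks}
 r=\frac{\delta D^d}{d!}+O(D^{d-1}),\qquad r'=\frac{D^{d+1}}{(d+1)!}+O(D^d).
\end{equation}
The $M_j$ are linearly independent modulo $F$. By hypothesis, there are therefore points $\xi_1,\ldots,\xi_r\in S$ with $\Delta=\det(M_j(\xi_i))\neq0$. In the affine case we take their coordinates with $T_0=1$.

\textbf{I. Finite places.} Let $v$ be finite, and choose $c\in K^\times$ with $\|cF\|_v=1$. By Gauss's lemma, the forms $cFM'_l$ span a saturated submodule of the module of forms of degree $D$ over $\OO_v$. Complete them to a basis by forms $G_1,\ldots,G_r$.

Each $cFM'_l$ equals $cT_{d+1}^\delta M'_l$ plus terms of lower degree in $T_{d+1}$. So the family consisting of the $cFM'_l$ and the $M_j$ has determinant $\pm c^{r'}$ in the monomial basis. The matrix expressing the $M_j$ in terms of the $G_j$ modulo $F$ thus has determinant $c^{r'}$ times a unit. Since $F(\xi_i)=0$, we get
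\begin{equation}\label{finite places}
 |\Delta|_v=\|F\|_v^{-r'}\,q_v^{-e_v}\prod_i\|\xi_i\|_v^D .
\end{equation}
Here $e_v\geqslant0$ is the order of $\det(G_j(\xi_i))$ after the $\xi_i$ have been scaled to norm $1$ at $v$.

\textbf{II. The product formula.} Expanding the determinant gives
\[
 \prod_{v\mid\infty}|\Delta|_v\leqslant(r!)^n\prod_{v\mid\infty}\prod_i\|\xi_i\|_v^D .
\]
In the affine case, $\|\xi_i\|_v=1$ at the finite places, and we use instead the bound $(r!)^nB^{rD-w}$, where $w$ is the exponent of $T_0$ in $M_1\cdots M_r$. By symmetry among $T_0,\ldots,T_d$, we have $w\geqslant r(D-\delta)/(d+1)$. Both $\log r!$ and $r\log B$ are $O(rD)$. In either case, the product formula and \eqref{finite places} yield
\begin{equation}\label{product}
 r'\log\Hf(F)+\sum_{v\nmid\infty}e_v\log q_v\leqslant\theta rD\log B+O(rD).
\end{equation}

\textbf{III. Summation over places.} Call a finite place $v$ \emph{good} if $X_v$ is geometrically integral, and \emph{bad} otherwise. Take a form $\Phi$ from \S\ref{classical}(iii) with $\Phi(F)\neq0$. The ratio $|\Phi(F)|_v/\|F\|_v^{\deg\Phi}$ is at most $q_v^{-1}$ at bad places, at most $1$ at good places, and $O(1)$ at infinite places. The product formula gives $\sum_{v\text{ bad}}\log q_v\ll\lambda$. With \S\ref{classical}(i), this shows that
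\begin{equation}\label{good places}
 \sum_{\substack{v\text{ good}\\ \lambda<q_v\leqslant D}}\frac{\log q_v}{q_v}
 \geqslant\log\frac D\lambda-O(1).
\end{equation}
At a good place, $\nu_v\leqslant q_v^d+O(q_v^{d-1/2})$ by \S\ref{classical}(ii). Lemma \ref{local} and \eqref{ranks} then give
\[
 \frac{e_v}{rD}\geqslant\frac{d\,\delta^{1/d}}{(d+1)q_v}
 -O\left(\frac1{q_v^{3/2}}+\frac1D\right).
\]
Multiply by $\log q_v$ and sum over the places in \eqref{good places}. The error terms add up to $O(1)$, so
\[
 \frac1{rD}\sum_{v\nmid\infty}e_v\log q_v\geqslant
 \frac{d\,\delta^{1/d}}{d+1}\log\frac D\lambda-O(1).
\]
Finally, $r'/(rD)=1/((d+1)\delta)+O(1/D)$ and $0\leqslant\log\Hf(F)\leqslant D$. Dividing \eqref{product} by $rD$ proves the proposition.
\end{proof}

\begin{rema}
The triangular determinant in Step I does the work of the Bombieri--Vaaler theorem in \cite{Wal15,PS22}, and of the duality of Pl\"ucker coordinates in \cite[\S3]{HL26}.
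\end{rema}

\section{Projective and affine coverings}\label{sec coverings}
We now remove the normalization of $F$ and specialize to plane curves.

\subsection{Hypersurfaces}
For part (a) of the next theorem, see \cite[Theorem 1.3]{Wal15} and \cite[Theorem 5.2]{PS22}. For part (b), see \cite[Proposition 4.2.1]{CCDN20} and \cite[Theorem 5.14]{PS22}. The use of a shear to enlarge the leading coefficient is Walsh's.

\begin{theo}\label{covering}
Let $X=V(F)$ be as in Section \ref{sec determinants}, and let $B\geqslant2$.
\begin{enumerate}
\item[(a)] The set $S(X;B)$ lies on a hypersurface not containing $X$, of degree
\[
 \ll\log B+B^{(d+1)/(d\delta^{1/d})}\,
 \frac{1+\log H_K(F)}{H_K(F)^{1/(d\delta^{1+1/d})}}
 \ll B^{(d+1)/(d\delta^{1/d})}.
\]
\item[(b)] The set $s(X;B)$ lies on a hypersurface not containing $X$, of degree $\ll B^{1/\delta^{1/d}}\log B$.
\end{enumerate}
\end{theo}
\begin{proof}
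By Lemma \ref{cramer}, either a form of degree $\delta$ suffices or $\log H_K(F)\ll\log B$. Assume the latter. The lower bound imposed on $D$ in Proposition \ref{global} is then $O(\log B)$, also after a shear.

(a) Let $P$ be the product of the $n$ conjugates of $F(T_0,\ldots,T_d,1)$. The maximum modulus on $\{0,\ldots,n\delta\}^{d+1}$ is a norm on polynomials of degree at most $n\delta$. By \S\ref{classical}(iv), there is hence a bounded integer point $a=(a_0,\ldots,a_d,1)$ with
\[
 \prod_{v\mid\infty}|F(a)|_v=|P(a_0,\ldots,a_d)|\gg\prod_{v\mid\infty}\|F\|_v .
\]
Apply the shear at $a$ and divide by $F(a)$. The resulting form $\widetilde F$ is monic in $T_{d+1}$, and
\[
 \Hf(\widetilde F)=\prod_{v\nmid\infty}\frac{\|F\|_v}{|F(a)|_v}
 =\prod_{v\nmid\infty}\|F\|_v\prod_{v\mid\infty}|F(a)|_v\gg H_K(F).
\]
The inequality of Proposition \ref{global} for $\widetilde F$ therefore fails once $D$ exceeds a large constant times the first bound in (a). For such $D$ the required form exists.

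(b) Since $T_0$ does not divide $F$, there is a bounded integer point $a=(0,a_1,\ldots,a_d,1)$ with $F(a)\neq0$. Define $\widetilde F$ as before. Apply Proposition \ref{global} with $\theta=d/(d+1)$, using only $\Hf(\widetilde F)\geqslant1$ and $\lambda\ll\log B$.
\end{proof}

\subsection{Plane curves}
For $d=1$, Theorem \ref{covering} and B\'ezout's theorem give the following bounds.

\begin{coro}\label{curves}
Let $B\geqslant2$. A conic $C=V(Q)\subset\PP^2_K$ satisfies
\begin{align}
 \#S(C;B)&\ll_K\log B+B\,\frac{1+\log H_K(Q)}{H_K(Q)^{1/4}}\ll B,\label{conic rational}\\
 \#s(C;B)&\ll_K B^{1/2}\log B.\label{conic integral}
\end{align}
A geometrically integral cubic $E\subset\PP^2_K$ satisfies
\begin{equation}\label{cubic rational}
 \#S(E;B)\ll_K B^{2/3}.
\end{equation}
\end{coro}

\section{Rational points in conics}\label{sec rational}
From now on, $X=V(F)\subset\PP^3_K$ is a non-ruled, geometrically integral cubic surface. In this section, implied constants depend only on $K$.

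\subsection{Residual pencils}
\subsubsection{}\label{lines}
The lines on $X_{\overline K}$ form a closed subset of the Grassmannian, defined by equations of bounded degree. This subset is finite, since a curve of lines would sweep out $X$. By B\'ezout's theorem, $X$ has $O(1)$ lines.

The plane of a conic $C\subset X$ cuts out $C$ together with a $K$-line, the \emph{residual line} of $C$. So the conics on $X$ fall into $O(1)$ pencils, and each conic is determined by its plane.

\subsubsection{}\label{omit}
Suppose that the equation of a plane involves $T_i$. Omitting the coordinate $T_i$ then maps the plane isomorphically onto $\PP^2_K$, and does not increase heights. In particular, \eqref{conic rational} gives $\#S(C;B)\ll B$ for every conic $C\subset\PP^3_K$.

\subsubsection{}
We choose one centre of projection for a whole pencil. It only has to avoid $X$ and one polar quadric.

\begin{lemm}\label{centre}
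Let $L\subset X$ be a $K$-line. After a shear, $L=V(\ell,T_3-\ell')$ for linear forms $\ell,\ell'\in K[T_0,T_1,T_2]$, and
\[
 F(T_0,T_1,T_2,\ell'+t\ell)=\ell\,Q_t,\qquad
 Q_t=A_0\ell^2t^3+A_1\ell\,t^2+A_2t+A_3/\ell .
\]
Here $A_i\in K[T_0,T_1,T_2]$ is a form of degree $i$, the constant $A_0$ is nonzero, $\ell$ divides $A_3$, and $\ell$ does not divide $A_1$. Moreover, $Q_t\neq0$ for every $t\in\overline K$.
\end{lemm}
\begin{proof}
Fix a point $p\in L(K)$. The derivative $\partial_pF=\sum p_i\,\partial F/\partial T_i$ is a nonzero quadratic form, because otherwise $X$ would be a cone with vertex $p$. Choose $a\in\{0,\ldots,5\}^3\times\{1\}$ with $F(a)\,\partial_pF(a)\neq0$, and apply the shear at $a$.

Now $a=(0,0,0,1)$ is not on $L$, so $L$ has equations of the stated shape. Write
\[
 F(T_0,T_1,T_2,\ell'+z)=A_0z^3+A_1z^2+A_2z+A_3 .
\]
Then $A_0=F(a)\neq0$, and $\ell$ divides $A_3$ because $L\subset X$. Comparing the coefficients of $z^2$ in $F(p+za)$ gives $A_1(p)=\partial_pF(a)\neq0$. Since $\ell(p)=0$, the form $\ell$ does not divide $A_1$. Setting $z=t\ell$ gives the formula for $Q_t$. This form is never zero, as $X$ contains no plane.
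\end{proof}

\subsection{Heights of the projected conics}
We keep the notation of Lemma \ref{centre}, and count the forms $Q_t$ by mapping them to a plane cubic.

\begin{prop}\label{distribution}
Suppose that $V(Q_{t_0})$ is a smooth conic for some $t_0\in K$. Then for all $Z\geqslant1$,
\[
 \#\{t\in K\mid H_K(Q_t)\leqslant Z\}\ll Z^{2/3}.
\]
\end{prop}
\begin{proof}
For $y\in K^3$, let $g_y(t)=Q_t(y)$, a polynomial in $t$ of degree at most $3$. The four coefficients of $Q_t$ span a space of quadratic forms containing $\ell^2$, $A_1\ell$ and $Q_{t_0}$. These three forms are independent, since $\ell$ divides neither $A_1$ nor $Q_{t_0}$. As row rank equals column rank, the $g_y$ span a space of dimension at least $3$.

Choose $y_1,y_2,y_3$ in turn such that
\begin{enumerate}
\item $\ell(y_1)\neq0$, so that $g_{y_1}$ has degree $3$;
\item $Q_\rho(y_2)\neq0$ for each root $\rho\in\overline K$ of $g_{y_1}$, so that $g_{y_2}$ is coprime to $g_{y_1}$;
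\item $g_{y_3}$ is not a linear combination of $g_{y_1}$ and $g_{y_2}$.
\end{enumerate}
Each condition holds outside the zeros of a nonzero form, of degree $1$, $6$ and $2$ respectively. Hence we may take $y_1,y_2,y_3\in\{0,\ldots,6\}^3$.

By (1) and (2), the map $\phi(t)=[g_{y_1}(t):g_{y_2}(t):g_{y_3}(t)]$ is a morphism $\PP^1_K\to\PP^2_K$ given by binary cubics with no common zero. Its image $E$ is a geometrically integral curve with $\deg\phi\cdot\deg E=3$. The three cubics are linearly independent, so $E$ is not a line. Thus $E$ is a cubic.

The $y_i$ have bounded integer coordinates, so $H_K(\phi(t))\ll H_K(Q_t)$. Each fibre of $\phi$ has at most three points. The assertion follows from \eqref{cubic rational}.
\end{proof}

\subsection{Counting rational points}
It remains to sum \eqref{conic rational} over a pencil.

\begin{proof}[Proof of Theorem \ref{main projective}]
(a) By \S\ref{lines}, we may assume that all the $C_j$ have the same residual line $L$. We use the coordinates of Lemma \ref{centre}, which changes $B$ by a bounded factor. The $K$-planes through $L$ are $V(\ell)$ and the planes $V(T_3-\ell'-t\ell)$ with $t\in K$. The first contains at most one $C_j$. This conic contributes $O(B)$ by \S\ref{omit}, and we discard it.

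The other $C_j$ correspond to distinct values $t_j\in K$. Omitting $T_3$ maps $C_j$ isomorphically onto $V(Q_{t_j})$ without increasing heights. Number these conics so that $H_j=H_K(Q_{t_j})$ is nondecreasing. Proposition \ref{distribution} gives $j\ll H_j^{2/3}$. The function $(1+\log x)x^{-1/4}$ is bounded for $x\geqslant1$ and eventually decreasing, so \eqref{conic rational} gives
\[
 \#S(C_j;B)\ll\log B+B\,\frac{1+\log H_j}{H_j^{1/4}}
 \ll\log B+B\,j^{-3/8}\log(2j).
\]
Summing over $j\leqslant N$ proves (a).

(b) Theorem \ref{covering}(a), with $d=2$ and $\delta=3$, provides the surface. By B\'ezout's theorem, its intersection with $X$ has $N\ll B^{\sqrt3/2}$ conic components. Now apply (a), noting that $\frac58\cdot\frac{\sqrt3}2=\frac{5\sqrt3}{16}$.
\end{proof}

\section{Integral points in conics}\label{sec integral}
In this section, we assume that the plane cubic $X\cap H_\infty$ is geometrically integral. No line or conic on $X$ is then contained in $H_\infty$. Implied constants may depend on $K$ and $\epsilon$.

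\subsection{Conics tangent at infinity}
The following statement is \cite[Proposition 8.1]{Liu26} for $K$-conics, with four in place of six.

\begin{prop}\label{tangent}
Among the conics on $X$ with a given residual line $L$, at most four are tangent to $H_\infty$.
\end{prop}
\begin{proof}
Choose coordinates $x,y,z$ on $H_\infty$ in which $L\cap H_\infty=[0:0:1]$. The cubic $X\cap H_\infty$ has an absolutely irreducible equation
\[
 G=a_1z^2+a_2z+a_3,
\]
where $a_i$ is a form of degree $i$ in $x,y$. The plane of a conic $C$ with residual line $L$ meets $H_\infty$ in a line $\{[ux_0:uy_0:z]\}$. This line and $L$ span the plane, so $[x_0:y_0]$ determines $C$. On this line,
\[
 G=u\,\big(a_1(x_0,y_0)z^2+a_2(x_0,y_0)uz+a_3(x_0,y_0)u^2\big).
\]
The factor $u$ is the restriction of the equation of $L$, and the other factor is the restriction of the equation of $C$. So $C$ is tangent to $H_\infty$ only if $[x_0:y_0]$ is a zero of the binary quartic $a_2^2-4a_1a_3$.

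Suppose that this quartic is identically zero. Then $4a_1G=(2a_1z+a_2)^2$, so the irreducible cubic $G$ divides the quadratic form $2a_1z+a_2$. This forces $a_1=a_2=0$. But then $G$ is a binary form, which factors over $\overline K$. This contradiction shows that the quartic has at most four zeros.
\end{proof}

\subsection{Conics with two points at infinity}
The remaining conics are handled by the divisor bound, as in \cite[Lemma 13]{BHS06}. Over number fields this argument appears in \cite[\S8.2]{Liu26} and \cite[Lemma 2.2]{HL26}.

\begin{prop}\label{nontangent}
Let $C\subset\PP^2_K$ be a conic meeting the line $T_0=0$ in two distinct geometric points. Then $\#s(C;B)\ll B^\epsilon$ for all $B\geqslant2$.
\end{prop}
\begin{proof}
Call an algebraic integer \emph{small} if all its conjugates are bounded by $B^{O(1)}$. We may assume that $\#s(C;B)\geqslant5$. By B\'ezout's theorem and Lemma \ref{cramer}, $C$ then has an affine equation
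\[
 ax^2+bxy+cy^2+ex+fy+g=0
\]
with small coefficients in $\OO_K$. By hypothesis, $\Delta=b^2-4ac\neq0$. Move the origin to the centre of $C$ by setting $U=\Delta x-2ce+bf$ and $V=\Delta y-2af+be$. Then $aU^2+bUV+cV^2$ is constant on $C$, and the constant is nonzero because $C$ is smooth.

Let $K'=K(\sqrt\Delta)$. If $a\neq0$, let $\alpha$ and $\beta$ be $2aU+(b\pm\sqrt\Delta)V$. If $a=0$, let $\alpha=V$ and $\beta=bU+cV$. In both cases $\alpha,\beta$ are affine coordinates over $K'$, in which $C$ has equation $\alpha\beta=m$ with $m\neq0$. At a point of $s(C;B)$, they take small values in $\OO_{K'}$. In particular $m$ is small, and the value of $\alpha$ determines the point.

To each such value $\alpha$ we attach two data.

The first is the ideal $\alpha\OO_{K'}$, which divides $m\OO_{K'}$. At most $2n$ primes of $K'$ lie over each rational prime. So there are at most $\tau(|N_{K'/\mathbb Q}m|)^{2n}\ll B^{\epsilon/2}$ such ideals, where $\tau$ is the usual divisor function.

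The second is the vector $(\lfloor\log|\sigma\alpha|\rfloor)_{\sigma:K'\hookrightarrow\mathbb C}$. Since $\alpha$ is small and $|N_{K'/\mathbb Q}\alpha|\geqslant1$, each entry is $O(\log B)$. So there are $O((\log B)^{2n})$ such vectors.

If $\alpha$ and $\alpha'$ have the same two data, then $\alpha'/\alpha$ is an algebraic integer of degree at most $2n$ whose conjugates have modulus less than $3$. Its minimal polynomial has bounded coefficients, which leaves $O(1)$ possibilities. Hence $\#s(C;B)\ll B^{\epsilon/2}(\log B)^{2n}\ll B^\epsilon$.
\end{proof}

\subsection{Counting integral points}
We add the contributions of the two kinds of conics.

\begin{proof}[Proof of Theorem \ref{main affine}]
(a) The plane of $C_j$ is not $H_\infty$, so its equation involves some $T_i$ with $i\geqslant1$. Omitting $T_i$ maps $C_j$ isomorphically onto a conic $C'_j\subset\PP^2_K$. This map matches the points at infinity of the two conics, and injects $s(C_j;B)$ into $s(C'_j;B)$.

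By \S\ref{lines} and Proposition \ref{tangent}, only $O(1)$ of the $C_j$ are tangent to $H_\infty$. Each of these contributes $O(B^{1/2}\log B)$ by \eqref{conic integral}. Each of the others contributes $O(B^\epsilon)$ by Proposition \ref{nontangent}.

(b) Theorem \ref{covering}(b), with $d=2$ and $\delta=3$, provides the surface. Its intersection with $X$ has $N\ll B^{1/\sqrt3}\log B$ conic components. Apply (a) with $\epsilon/2$ in place of $\epsilon$, and use $1/2<1/\sqrt3$.
\end{proof}

\end{document}
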